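\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\title[The number of free parameters in families of MUBs]{The number of free parameters in families of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
It is shown that a family of mutually unbiased bases in $\mathbb{C}^n$ has at most $20n^2$ free parameters, however many bases it contains, and that this is best possible up to the constant. Further, the vectors unbiased to $m$ mutually unbiased bases form a set of dimension less than $n/m$, which is finite if $m>n/2$. Both of these statements are sharp. If $m/n$ exceeds $1/2$ by a fixed amount, then there are only $n^{O(\log n)}$ such vectors. The proofs study the solutions at infinity of the unbiasedness equations, and use random sampling and an entropy estimate for tensor powers. No algebraic structure is assumed of the bases.
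\end{abstract}
\maketitle

\section{Introduction and main results}
Let $n\geq 2$, and equip $\mathbb{C}^n$ with the inner product $\langle x,y\rangle=x^\ast y$. A unit vector $u$ is unbiased to an orthonormal basis if $|\langle b,u\rangle|^2=1/n$ for every member $b$ of that basis. Orthonormal bases are mutually unbiased (MUBs) if each vector of each of them is unbiased to all the other bases. Once the first basis is taken to be the standard one, the others become complex Hadamard matrices after scaling by $\sqrt n$, see \cite{TZ}. There are at most $n+1$ MUBs in $\mathbb{C}^n$, and this number is reached when $n$ is a prime power \cite{WF}. We refer to \cite{MW} for a survey.

MUBs often come in continuous families. In dimension $4$ the triplets depend on three parameters \cite{BWB}. In dimension $6$ there is a two-parameter family of triplets, whose transition matrices were characterized by Matszangosz and Sz\"oll\H{o}si \cite{MS}. Recent computer-assisted work shows that $\mathbb{C}^6$ has no four MUBs \cite{OAI}, and that this family contains all triplets but one \cite{CT}.

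Much less is known for general $n$. Goyeneche and G\'omez \cite{GG} introduced free parameters into systems of real MUBs. In the other direction, Haagerup \cite{H} proved that only finitely many vectors, up to phase, are unbiased to both the standard and the Fourier basis when $n$ is prime. This fails when $n$ is not squarefree \cite{Ba}. Sun \cite{S} proved finiteness for pairs in dimension $6$ whose $3\times3$ minors are nonzero. Weiner \cite{W} showed that $n$ MUBs can always be completed by one more basis. For an arbitrary system of $m$ bases, counting phases bounds the number of parameters by $(m-1)n(n-1)$, which is of order $n^3$ for large systems. The usual tool for improving on such a count is linearization, but here it cannot change the order of magnitude (see Remark~\ref{Rdefect}).

This leaves two basic questions. How large can a family of MUBs be? And how large can the set of vectors unbiased to a given system be, from which any further basis must be assembled? We give sharp answers to both.

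Vectors are considered up to phase, by identifying $u$ with the projection $uu^\ast$. Let $\mathcal{M}(n,m)$ be the set of $m$-tuples of ordered MUBs in $\mathbb{C}^n$ whose first member is the standard basis. This is a real semialgebraic set, and $\dim$ denotes its dimension as such. Passing to unitary equivalence classes lowers the dimension by at most $n-1$. Our main result is the following.

\begin{theorem}\label{T1}
For all $n,m\geq 2$ we have $\dim\mathcal{M}(n,m)\leq 20n^2$. If $n$ is a power of $4$ and $m\leq n/2+1$, then $\dim\mathcal{M}(n,m)\geq (m-1)n/2$. In particular, for such $n$,
\[n^2/4\leq\max_m\dim\mathcal{M}(n,m)\leq 20n^2.\]
\end{theorem}

The new part is the upper bound. The lower bound uses a deformation of the kind found in \cite{GG}, and we verify it for completeness.

Given $m\geq1$ MUBs in $\mathbb{C}^n$, write $\mathcal{U}$ for the set of unit vectors, up to phase, which are unbiased to all of them.

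\begin{theorem}\label{T2}
For any $m$ MUBs in $\mathbb{C}^n$ we have $\dim\mathcal{U}<n/m$. If $m>n/2$, then $\mathcal{U}$ is finite. If $q$ is a power of $2$, $n$ is a power of $q^2$, and $m=n/q$, then there are $m$ MUBs with $\dim\mathcal{U}=n/m-1$.
\end{theorem}

Thus a system of more than $n/2$ MUBs has only finitely many extensions, while the case $q=2$ gives $n/2$ MUBs with infinitely many unbiased vectors. B\'ezout's theorem gives a bound on a finite $\mathcal{U}$ which is exponential in $n$. Past the threshold the set is in fact far smaller.

\begin{theorem}\label{T3}
For any $m=(1+\delta)n/2$ MUBs in $\mathbb{C}^n$, where $\delta>0$, we have
\[|\mathcal{U}|\leq n^{120\,\delta^{-1}\log_2 n}.\]
\end{theorem}

\begin{remark}
These results concern the size of families and of sets of extensions. They do not lower the bound $n+1$ on the number of bases in any dimension. Theorem~\ref{T1} gains over the count of phases only for $m>21$, so it says nothing new about single Hadamard matrices.
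\end{remark}

Section~\ref{SECEQ} shows that a large set of solutions forces the given vectors to lie in two subspaces of large codimension. In Section~\ref{SECVEC} we combine this with Bessel's inequality to obtain the upper bounds of Theorem~\ref{T2}. In Section~\ref{SECSYS} we prove that $8n$ well-chosen vectors of a system restrict the others almost as much as the whole system does, and deduce the upper bound of Theorem~\ref{T1}. Section~\ref{SECMANY} proves Theorem~\ref{T3}. The examples showing sharpness are in Section~\ref{SECEX}.

\section{Polynomial equations and their solutions at infinity}\label{SECEQ}
We use the following standard facts about semialgebraic sets \cite[Sections~2.8 and 9.3]{BCR}. The dimension of a finite union is the largest dimension of its members. The dimension of a set equals that of its Zariski closure, so an infinite set has positive dimension. If all fibres of a semialgebraic map have dimension at most $d$, then the dimension of the source exceeds that of the image by at most $d$.

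Haagerup's proof \cite{H} lets a solution escape to infinity and finds two vectors with disjoint supports. The case $\ell=\ell'=1$ of the next proposition is a version of his argument. The general case turns the dimension of the solution set into the dimensions of two subspaces.

\begin{proposition}\label{PINF}
Let $S\subset\mathbb{C}^n$ be finite, and let numbers $c_b\geq0$ $(b\in S)$ be given such that the vectors $b$ with $c_b>0$ span $\mathbb{C}^n$. Put
\[Y=\{uu^\ast\colon \|u\|=1,\ |\langle b,u\rangle|^2=c_b\text{ for all }b\in S\}.\]
If $\dim Y\geq\ell+\ell'-1$ for some positive integers $\ell,\ell'$, then there are subspaces $L$ and $L'$ of dimensions $\ell$ and $\ell'$ such that every $b\in S$ is orthogonal to $L$ or to $L'$.
\end{proposition}
\begin{proof}
Consider the complex affine variety
\[Z=\{X\in M_n(\mathbb{C})\colon \operatorname{rank}X\leq1,\ \tr X=1,\ \langle b,Xb\rangle=c_b\text{ for all }b\in S\}.\]
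Its Hermitian points form $Y$. The Hermitian matrices are a real form of $M_n(\mathbb{C})$, so $Z$ has an irreducible component of complex dimension at least $\ell+\ell'-1$.

If $X=xy^\ast\in Z$, then $\langle b,x\rangle\langle y,b\rangle=c_b$ for all $b\in S$. By the spanning assumption each of $x$ and $y$ determines the other. Hence the two morphisms $Z\to\mathbb{P}^{n-1}$ which send $X$ to its column space and to its row space are injective.

Let $Z'\subseteq Z$ be an irreducible subvariety of dimension $d\geq1$. Its image under either morphism is constructible of dimension $d$. The image therefore contains its closure apart from a subvariety of dimension at most $d-1$, and a general hyperplane meets it in a nonempty set of dimension $d-1$. So requiring $x$, or $y$, to lie in a general hyperplane cuts out a subvariety of $Z'$ of dimension $d-1$.

We make $\ell-1$ such cuts on $x$ and $\ell'-1$ on $y$, passing to a component of largest dimension after each cut. Let $F$ and $G$ be the intersections of the hyperplanes used for $x$ and $y$, respectively. There are only finitely many subspaces $T^\perp$ with $T\subseteq S$, so the hyperplanes can be chosen to satisfy also
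\begin{equation}\label{general}
F\cap T^\perp\neq0\ \Rightarrow\ \dim T^\perp\geq\ell,\qquad G\cap T^\perp\neq0\ \Rightarrow\ \dim T^\perp\geq\ell'.
\end{equation}

What remains is an affine variety of positive dimension, which is unbounded. Take matrices $X_i$ in it with $\|X_i\|\to\infty$ such that $X_i/\|X_i\|$ converges. The limit is $xy^\ast$ with nonzero $x\in F$ and $y\in G$, and $\langle b,x\rangle\langle y,b\rangle=0$ for all $b\in S$. Let $T$ consist of those $b\in S$ which are orthogonal to $x$. Then $x\in F\cap T^\perp$ and $y\in G\cap(S\setminus T)^\perp$. By \eqref{general} we can choose $L\subseteq T^\perp$ and $L'\subseteq(S\setminus T)^\perp$ of the required dimensions.
\end{proof}

\section{The case of a single vector}\label{SECVEC}
Fix $m$ MUBs, and let $\mathcal{B}$ be the set of their $mn$ vectors. Matrices carry the inner product $\langle X,X'\rangle=\tr(X^\ast X')$ and the corresponding norm. For $b,b'$ from different bases we have
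\[\langle bb^\ast-I/n,\,b'b'^\ast-I/n\rangle=|\langle b,b'\rangle|^2-1/n=0.\]
Hence the $m$ spaces of traceless matrices which are diagonal in one of the bases are pairwise orthogonal. Let $E$ be the orthogonal projection onto their sum. A unit vector $u$ belongs to $\mathcal{U}$ if and only if $E(uu^\ast)=0$. Further,
\begin{equation}\label{bessel}
\sum_{b\in\mathcal{B}}|\langle b,Xb\rangle|^2=\|EX\|^2\leq\|X\|^2\qquad\text{whenever }\tr X=0.
\end{equation}
This form of Bessel's inequality is well known, cf.~\cite{WF}, \cite{WYM}. We need two consequences of it.

\begin{lemma}\label{LSUB}
Let $L$ and $L'$ be subspaces of $\mathbb{C}^n$ of dimensions $\ell,\ell'\geq1$.
\begin{enumerate}
\item[($a$)] At most $n^2/\ell$ members of $\mathcal{B}$ are orthogonal to $L$.
\item[($b$)] If every member of $\mathcal{B}$ is orthogonal to $L$ or to $L'$, then $4m/n\leq1/\ell+1/\ell'$.
\end{enumerate}
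\end{lemma}
\begin{proof}
Let $P$ and $P'$ be the orthogonal projections onto $L$ and $L'$. For ($a$) apply \eqref{bessel} to $X=P-(\ell/n)I$. Here $\|X\|^2\leq\ell$, and each $b$ orthogonal to $L$ contributes $\ell^2/n^2$ to the sum.

For ($b$) take $X=P/\ell-P'/\ell'$. It is traceless, and $\|X\|^2\leq1/\ell+1/\ell'$ because $\tr PP'\geq0$. For each $b$ one of the nonnegative numbers $\langle b,Pb\rangle$ and $\langle b,P'b\rangle$ vanishes. Therefore
\[\sum_{b\in\mathcal{B}}|\langle b,Xb\rangle|=\sum_{b\in\mathcal{B}}\left(\frac{\langle b,Pb\rangle}{\ell}+\frac{\langle b,P'b\rangle}{\ell'}\right)=2m.\]
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{bessel} is at least $(2m)^2/(mn)=4m/n$.
\end{proof}

\begin{proposition}\label{PVEC}
If $\mathcal{U}$ is infinite, then $m\leq n/2$ and $\dim\mathcal{U}<n/m$.
\end{proposition}
\begin{proof}
We apply Proposition~\ref{PINF} with $S=\mathcal{B}$ and $c_b=1/n$, followed by Lemma~\ref{LSUB}($b$). Since $\dim\mathcal{U}\geq1$, the choice $\ell=\ell'=1$ is allowed, and it gives $m\leq n/2$. Next put $r=\dim\mathcal{U}+1$, $\ell=\lfloor r/2\rfloor$ and $\ell'=\lceil r/2\rceil$. Then $\ell\ell'\geq(r^2-1)/4$, so
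\[\frac{4m}{n}\leq\frac{r}{\ell\ell'}\leq\frac{4r}{r^2-1}.\]
Hence $n/m\geq r-1/r>r-1$.
\end{proof}

\section{The case of a whole system}\label{SECSYS}
If we add the bases one at a time, then Proposition~\ref{PVEC} bounds $\dim\mathcal{M}(n,m)$ by $n^2(1+1/2+\dots+1/(m-1))$. The harmonic sum appears because each vector is compared with the earlier bases only. To remove it, we compare each vector with a small sample drawn from all the bases.

\begin{defi}
A set of vectors is \emph{$\ell$-spread} if it is not contained in the union of two subspaces of $\mathbb{C}^n$ of codimension at least $\ell$.
\end{defi}

The next proof follows the sample compression argument of Littlestone and Warmuth \cite{LW}.

\begin{lemma}\label{LSAMPLE}
Let $\mathcal{B}$ be the set of vectors of $m$ MUBs in $\mathbb{C}^n$, and let $\ell=\lceil 6n/m\rceil$. Then $\mathcal{B}$ has an $\ell$-spread subset with at most $8n$ elements.
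\end{lemma}
\begin{proof}
By Lemma~\ref{LSUB}($a$), a subspace of codimension at least $\ell$ contains at most $n^2/\ell\leq mn/6$ members of $\mathcal{B}$. Draw $b_1,\dots,b_s$ from $\mathcal{B}$ independently and uniformly, where $s=8n$.

Suppose that the sample is not $\ell$-spread. Split it into two parts, each spanning a subspace of codimension at least $\ell$, and select from each part a basis of its span. We obtain disjoint index sets $I_1,I_2$, each of size at most $n$, with the following property: the spans $K_1,K_2$ of the vectors they index have codimension at least $\ell$, and every other $b_i$ lies in $K_1\cup K_2$.

Fix $I_1$ and $I_2$ with $|I_1|+|I_2|=r$. Conditioning on the vectors they index, we see that this property has probability at most $(1/3)^{s-r}$. There are at most $\binom{s}{r}2^r$ such pairs. So the probability that the sample is not $\ell$-spread is at most
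\[\sum_{r=0}^{2n}\binom{s}{r}2^r\Bigl(\frac13\Bigr)^{s-r}\leq12^{2n}\sum_{r=0}^{s}\binom{s}{r}\Bigl(\frac16\Bigr)^r\Bigl(\frac13\Bigr)^{s-r}=\Bigl(\frac{144}{256}\Bigr)^n<1.\qedhere\]
\end{proof}

\begin{proposition}\label{PSYS}
For all $n,m\geq2$ we have $\dim\mathcal{M}(n,m)\leq20n^2$.
\end{proposition}
\begin{proof}
Let $\ell=\lceil6n/m\rceil$, and label the $mn$ positions of the vectors in a system. For a set $\sigma$ of at most $8n$ positions, let $\mathcal{M}_\sigma$ consist of the systems whose vectors in these positions are $\ell$-spread. This is a semialgebraic set. By Lemma~\ref{LSAMPLE} the finitely many sets $\mathcal{M}_\sigma$ cover $\mathcal{M}(n,m)$, so it suffices to bound the dimension of each.

Project $\mathcal{M}_\sigma$ onto the vectors in the positions $\sigma$. Each of these is either a fixed standard basis vector, or is unbiased to the standard basis and so lies on a torus of dimension $n-1$. Hence the image has dimension at most $8n(n-1)$.

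Now fix a point of the image. Let $S$ consist of its vectors together with the standard basis; this set is $\ell$-spread. Consider a position outside $\sigma$ in the $j$th basis, where $j\geq2$. Throughout the fibre, the vector $u$ in this position satisfies $|\langle b,u\rangle|^2=c_b$ for all $b\in S$, where $c_b=0$ if $b$ belongs to the $j$th basis and $c_b=1/n$ otherwise. In particular $c_b>0$ on the standard basis, so Proposition~\ref{PINF} applies.

If these equations had a solution set of dimension at least $2\ell-1$, then $S$ would lie in $L^\perp\cup L'^\perp$ with $\dim L=\dim L'=\ell$, which is impossible. Thus $u$ ranges over a set of dimension at most $2\ell-2<12n/m$. There are at most $(m-1)n$ such positions, so the fibre has dimension less than $12n^2$. Adding the dimension of the image gives the claim.
\end{proof}

\section{The case of more than \texorpdfstring{$n/2$}{n/2} bases}\label{SECMANY}
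We return to a fixed system of $m$ MUBs, and assume that $\delta:=2m/n-1>0$. First we show that, as seen from any one member of $\mathcal{U}$, all the others satisfy a quadratic equation of bounded norm. Then we show that a set with this property is small.

\begin{lemma}\label{LQUAD}
Let $P=uu^\ast\in\mathcal{U}$. Then $\delta\leq1$, and there is a linear map $T\colon M_n(\mathbb{C})\otimes M_n(\mathbb{C})\to M_n(\mathbb{C})$, whose operator norm satisfies $\|T\|^2\leq1+1/\delta$, with the following property. If $P'\in\mathcal{U}$ is written as $P'=tP+\xi$ with $\langle P,\xi\rangle=0$, then $t\xi=T(\xi\otimes\xi)$.
\end{lemma}
\begin{proof}
Let $\mathcal{T}$ be the space of matrices $X=X_1+X_2$, where $X_1=uw^\ast$ and $X_2=w'u^\ast$ with $w,w'\perp u$. The matrices $X_1$ and $X_2$ are traceless and orthogonal to each other. Since $u$ is unbiased, \eqref{bessel} gives $\|EX_i\|^2=(m/n)\|X_i\|^2$. In particular $m\leq n$, that is, $\delta\leq1$. Moreover,
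\[|\langle EX_1,EX_2\rangle|=|\langle(1-E)X_1,(1-E)X_2\rangle|\leq(1-m/n)\|X_1\|\|X_2\|.\]
It follows that $\|EX\|^2\geq\delta\|X\|^2$ on $\mathcal{T}$. Consequently there is a linear map $\Lambda\colon M_n(\mathbb{C})\to\mathcal{T}$ with $\|\Lambda\|^2\leq1/\delta$, such that $X\in\mathcal{T}$ and $E(X+W)=0$ imply $X=\Lambda W$. Indeed, $\Lambda W$ is obtained by projecting $-EW$ orthogonally onto $E\mathcal{T}$ and inverting $E|_{\mathcal{T}}$.

Put $Q=I-P$ and $\mu(A\otimes B)=QAPBQ=(QAu)(u^\ast BQ)$. The maps $A\mapsto QAu$ and $B\mapsto u^\ast BQ$ are contractions, so $\|\mu\|\leq1$. The values of $\mu$ are orthogonal to $\mathcal{T}$. Hence $T=(1+\Lambda)\mu$ satisfies $\|T\|^2\leq1+1/\delta$.

Let $P'\in\mathcal{U}$. Then $t=\tr PP'$ and $\xi=X+W$, where $X=PP'Q+QP'P\in\mathcal{T}$ and $W=QP'Q$. From $EP=EP'=0$ we get $E\xi=0$, and so $\xi=(1+\Lambda)W$. Finally $\mu(\xi\otimes\xi)=QP'PP'Q=tW$.
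\end{proof}

The following proposition does not involve MUBs. Its proof tracks the entropy of tensor powers, in the spirit of the information-theoretic de Finetti theorems of \cite{BH}.

\begin{proposition}\label{PENT}
Let $\Psi$ be a set of pairwise non-proportional unit vectors in a complex Hilbert space $\mathcal{H}$ of finite dimension $D\geq2$, and let $\kappa$ be a positive integer. Assume that for each $\psi\in\Psi$ there is a linear map $T\colon\mathcal{H}\otimes\mathcal{H}\to\mathcal{H}$ with $\|T\|^2\leq\kappa$, such that $t\xi=T(\xi\otimes\xi)$ whenever $t\psi+\xi\in\Psi$ and $\xi\perp\psi$. Then
\[|\Psi|\leq D^{4\kappa J},\qquad\text{where }J=\lceil\log_4(8\kappa D)\rceil.\]
\end{proposition}
\begin{proof}
The assumption passes to subsets, so we may suppose that $\Psi$ is finite, with $N\geq1$ elements. Put
\[\rho_s=\frac1N\sum_{\psi\in\Psi}(\psi\psi^\ast)^{\otimes s},\qquad h_s=-\tr(\rho_s\ln\rho_s).\]
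Clearly $h_s\leq s\ln D$. The Gram matrix of the vectors $\psi^{\otimes s}$ tends to the identity, so $h_s\to\ln N$ as $s\to\infty$. We show that the increments of $h_s$ soon become negligible.

Fix $s$ with $j:=\lfloor(s+1)/(4\kappa)\rfloor\geq1$. Let $\Pi$ be the orthogonal projection onto the span of the vectors $\psi^{\otimes(s+1)}$, $\psi\in\Psi$. We claim that
\begin{equation}\label{leak}
\|\Pi(\psi^{\otimes s}\otimes\varphi)\|^2\leq4^{-j}\qquad\text{for all }\psi\in\Psi\text{ and all unit vectors }\varphi\perp\psi.
\end{equation}

Let $T$ be the map belonging to $\psi$. Define $T_i\colon\mathcal{H}^{\otimes i}\to\mathcal{H}$ by $T_1=1$ and $T_{i+1}=T(T_i\otimes1)$. Then $\|T_j\|^2\leq\kappa^{j-1}$, and by induction $T_j(\xi^{\otimes j})=t^{j-1}\xi$ whenever $\psi'=t\psi+\xi\in\Psi$ with $\xi\perp\psi$. Let $\Theta$ be the orthogonal projection of $T_j^\ast\varphi$ onto $(\psi^\perp)^{\otimes j}$, so that $\|\Theta\|^2\leq\kappa^{j-1}$. For every such $\psi'$ we have
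\[\langle\psi^{\otimes(s+1-j)}\otimes\Theta,\,\psi'^{\otimes(s+1)}\rangle=t^{s+1-j}\langle\varphi,T_j(\xi^{\otimes j})\rangle=t^s\langle\varphi,\xi\rangle=\langle\psi^{\otimes s}\otimes\varphi,\,\psi'^{\otimes(s+1)}\rangle.\]
Hence $\psi^{\otimes s}\otimes\varphi$ and $\psi^{\otimes(s+1-j)}\otimes\Theta$ have the same image under $\Pi$.

This image does not change if the tensor factors are permuted, because the range of $\Pi$ consists of symmetric tensors. So we may replace $\psi^{\otimes(s+1-j)}\otimes\Theta$ by the average of the $\binom{s+1}{j}$ vectors obtained by placing $\Theta$ in $j$ of the positions, in their natural order, and $\psi$ in the rest. These vectors are pairwise orthogonal. Since $\binom{s+1}{j}\geq((s+1)/j)^j\geq(4\kappa)^j$, their average has squared norm at most $\kappa^{j-1}/(4\kappa)^j\leq4^{-j}$. This proves \eqref{leak}.

Extend $\psi$ to an orthonormal basis of $\mathcal{H}$, sum \eqref{leak} over the new basis vectors, and average over $\psi$. This gives
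\[\tr\bigl(\Pi(\rho_s\otimes I)\bigr)\leq1+D4^{-j}.\]
We use the monotonicity of relative entropy \cite{Li} in the following form: if a density matrix $\rho$ satisfies $\tr(\Pi\rho)=1$, and $\tau\geq0$ has range containing that of $\rho$, then $\tr\rho(\ln\rho-\ln\tau)\geq-\ln\tr(\Pi\tau)$. Take $\rho=\rho_{s+1}$ and $\tau=\rho_s\otimes I$. The partial trace of $\rho_{s+1}$ over the last factor is $\rho_s$, so the left-hand side equals $h_s-h_{s+1}$. Therefore
\[h_{s+1}-h_s\leq D4^{-j}.\]

Each value of $j$ comes from $4\kappa$ values of $s$. Summing over $s\geq4\kappa J-1$, we obtain
\[\ln N\leq h_{4\kappa J-1}+4\kappa D\sum_{j\geq J}4^{-j}\leq(4\kappa J-1)\ln D+\frac23\leq4\kappa J\ln D.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that $\mathcal{U}$ is nonempty, so that $1/n\leq\delta\leq1$. Its members are pairwise non-proportional unit vectors of $\mathcal{H}=M_n(\mathbb{C})$. By Lemma~\ref{LQUAD}, Proposition~\ref{PENT} applies with $D=n^2$ and $\kappa=\lceil1+1/\delta\rceil\leq3/\delta\leq3n$. Here $J\leq1+\log_4(24n^3)\leq5\log_2n$. Hence $|\mathcal{U}|\leq n^{8\kappa J}\leq n^{120\,\delta^{-1}\log_2n}$.
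\end{proof}

\section{Sharpness of the bounds}\label{SECEX}
Both examples come from Kerdock sets, see \cite{CCKS}, \cite{K}. We recall the construction. Let $q$ be a power of $2$, let $k\geq2$ be even, and put $n=q^k$. Let $K=\mathbb{F}_{q^{k-1}}$, with trace $\operatorname{Tr}\colon K\to\mathbb{F}_q$. The $\mathbb{F}_q$-space $V=K\times\mathbb{F}_q$ has $n$ elements, and for $s\in K$ it carries the alternating form
\[A_s((x,a),(y,c))=\operatorname{Tr}(sx)\operatorname{Tr}(sy)+\operatorname{Tr}(s^2xy)+a\operatorname{Tr}(sy)+c\operatorname{Tr}(sx).\]

For $s\neq t$ the form $A_s+A_t$ is nondegenerate. Indeed, let $(x,a)$ lie in its radical. Varying $c$ shows that $\operatorname{Tr}(sx)=\operatorname{Tr}(tx)=:e$, and varying $y$ then gives $(s+t)x=a+e$. Since $k-1$ is odd, taking traces yields $a+e=0$. Hence $x=0$, and so $a=e=0$.

Choose quadratic forms $Q_s$ with polar forms $A_s$, and a nontrivial additive character $\chi\colon\mathbb{F}_q\to\{\pm1\}$. Let $\mathcal{B}_s$ be the orthonormal basis of $\mathbb{C}^V\cong\mathbb{C}^n$ consisting of the functions
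\[v\mapsto n^{-1/2}\chi(Q_s(v)+\lambda(v)),\qquad\lambda\colon V\to\mathbb{F}_q\text{ linear}.\]
For $s\neq t$, nondegeneracy gives $|\sum_v\chi(Q_s(v)+Q_t(v)+\lambda(v))|^2=n$. So the $n/q$ real bases $\mathcal{B}_s$ are mutually unbiased, and they are also unbiased to the standard basis.

\begin{example}\label{EX1}
Take these $m=n/q$ bases. On the line $\{0\}\times\mathbb{F}_q$ each $Q_s$ is a multiple of $a^2$, which is additive in $a$. Hence every vector of every $\mathcal{B}_s$ restricts on this line to $n^{-1/2}$ times one of the $q$ additive characters $\eta$ of $\mathbb{F}_q$. Extend these characters to $V$ by zero, and consider
\[u=\frac1q\sum_\eta z_\eta\,\eta,\qquad|z_\eta|=1.\]
This is a unit vector, and its inner product with any vector of any $\mathcal{B}_s$ is $n^{-1/2}z_\eta$ for some $\eta$. Thus $\mathcal{U}$ contains a torus of dimension $q-1=n/m-1$.
\end{example}

\begin{example}[cf.~\cite{GG}]\label{EX2}
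Let $q=2$ and $2\leq m\leq n/2+1$. Take the standard basis and $m-1$ of the bases $\mathcal{B}_s$. Write a vector as $b=b_++b_-$, where $b_+$ is supported on $a=0$ and $b_-$ on $a=1$. Multiplication by $(-1)^a$ permutes each $\mathcal{B}_s$, and splits it into $n/2$ pairs $b_+\pm b_-$.

If the pairs $b_+\pm b_-$ and $b'_+\pm b'_-$ belong to different bases, then both real numbers $\langle b_+,b'_+\rangle\pm\langle b_-,b'_-\rangle$ have absolute value $n^{-1/2}$. So one of the two summands is zero, and the other is $\pm n^{-1/2}$. Therefore we may replace every pair by $b_+\pm e^{\mathbf{i}\theta}b_-$, with an independent angle $\theta$ for each pair, and the bases remain orthonormal and mutually unbiased. Each angle is determined modulo $\pi$ by the resulting system. Hence $\dim\mathcal{M}(n,m)\geq(m-1)n/2$.
\end{example}

\begin{remark}\label{Rdefect}
The same bases show that Theorem~\ref{T1} is out of reach of linearization. Multiply each $\mathcal{B}_s$ by $\exp(\mathbf{i}\varepsilon R_s)$, where the $R_s$ are arbitrary real symmetric matrices. The inner products are real, and their first-order changes are purely imaginary, so all moduli are preserved to first order in $\varepsilon$. For $m=n/2+1$ the linearized equations thus have a solution space of dimension at least $n^2(n-1)/4$.
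\end{remark}

Theorem~\ref{T1} now follows from Proposition~\ref{PSYS} and Example~\ref{EX2}, and Theorem~\ref{T2} from Proposition~\ref{PVEC} and Example~\ref{EX1}.

\end{document}
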